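\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\ar}{\leftarrow}
\newcommand{\no}{\mathit{not}\;}
\newcommand{\F}{\mathbf{F}_2}

\title{Program Completion with Few Auxiliary Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The completion of a logic program can have models that are not stable.
A formula of polynomial size can exclude them if auxiliary atoms are allowed.
The standard method gives each of the $n$ recursive atoms a level, written in
binary, and so uses about $n\log n$ auxiliary atoms. We show that this number
is not optimal. If each rule has a bounded number of recursive atoms in its
body, as in the ground instances of a fixed program with variables, then
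$O(n\log\log n)$ auxiliary atoms suffice, however many rules there are. For
an arbitrary nondisjunctive program~$\Pi$ and any $\varepsilon>0$, the bound
is $\varepsilon n\log|\Pi|+O(n\log\log n)$. Most levels are not stored at all:
the formula reconstructs them from the levels of a few atoms and from short
hints.
\end{abstract}

\section{Introduction}

Many methods of reasoning about a logic program begin by describing its
stable models in classical propositional logic. For a tight program, the
completion \citep{cla78} is such a description \citep{fag94}. In the presence
of positive recursion the completion can be too weak. Take the program
\[
p\ar q,\qquad q\ar p,\qquad p\ar r,\qquad \{r\}.
\]
Its completion is equivalent to $(p\leftrightarrow q\lor r)\land
(q\leftrightarrow p)$. One of the models of this formula is $\{p,q\}$, which
is not stable, because $p$ and $q$ have no support except each other.

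There are two well-known remedies. We can add loop formulas \citep{lin04},
which need no new atoms but may be exponentially many. \citet{lif06} showed
that superpolynomial growth is unavoidable for every translation without new
atoms, unless $\mathrm{P}\subseteq\mathrm{NC}^1/\mathrm{poly}$. Alternatively,
we can use auxiliary atoms to record the order in which atoms are derived.
For a program with $n$ atoms, the translations of \citet{ben94} and
\citet{lin03} use quadratically many atoms for this purpose, and so does
ordered completion \citep{asu12}. \citet{jan06} represents the level of each
atom in binary; see also \citet{nie08}. The levels then take $O(n\log n)$
auxiliary atoms. To our knowledge, this is the best published bound in terms
of~$n$ for a translation of polynomial size.

These results leave open whether the order of $n\log n$ auxiliary atoms is
necessary. It may seem to be, since there are $n!$ orders in which the atoms
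could be derived, and a formula cannot be expected to find the right one by
itself. We prove that it is not. When the number of recursive atoms in a body
is bounded, $O(\log\log n)$ bits per atom are enough
(Theorem~\ref{thm:main}). For programs of size polynomial in~$n$ with
unrestricted bodies, the factor $\log n$ can be reduced by an arbitrarily
large constant (Theorem~\ref{thm:wide}). We do not determine the exact number
of atoms needed; the remaining gap is discussed in Sections~\ref{sec:lower}
and~\ref{sec:conclusion}.

Our plan is to store the levels of only $O(n/\log n)$ atoms, and to find the
level of any other atom by following its derivation backwards to one of them.
This plan meets two difficulties.

First, we have to know which way to go. An atom can be the head of
polynomially many rules, and naming the rule that derives it costs
as much as naming its level. We show that the levels of a random sample of
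atoms narrow the choice down to polylogarithmically many candidates on
average. The counting in this part of the proof uses minimal fragments in the
style of \citet{par24}, who build on \citet{alw21}, and the sampling argument
of \citet{cla89}.

Second, we have to follow about $\log n$ pointers. A formula of polynomial
size can follow any fixed number of pointers, but repeated squaring leads here
to size $n^{O(\log\log n)}$. We avoid this by routing the pointers through a
network \citep{val81} and writing each layer of the network as a local matrix
plus a matrix of small rank. The decomposition is based on an identity for the
exchange of two bits, which comes from the recent subexponential algorithm for
3-SAT \citep{claude26}; we follow the form given by \citet[Lemma~7]{gas26}.
Other refutations of the exponential time hypothesis are due to
\citet{openai26} and \citet{maz26}. The rank is bounded by the degree argument
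of \citet{cro17}, as applied to matrix rigidity by \citet{dvi19}. Replacing
long connections by a few shared bits is an idea that goes back to
\citet{val77} and \citet{pud97}. We prove all the facts of this kind that we
use.

Sections~\ref{sec:programs} and~\ref{sec:translations} define programs and
their translations, and state the main theorems. Section~\ref{sec:ranked}
reduces these theorems to a problem about reconstructing levels, and
Section~\ref{sec:parents} divides that problem into the two parts just
described. An example is given in Section~\ref{sec:example}, and the
limits of further improvement are considered in Section~\ref{sec:lower}.
The proofs are collected in the appendix.

\section{Programs}\label{sec:programs}

A {\sl rule} is an expression
\begin{equation}\label{rule}
A\ar A_1,\dots,A_i,\ \no A_{i+1},\dots,\no A_j,\
\no\no A_{j+1},\dots,\no\no A_l,
\end{equation}
where $A_1,\dots,A_l$ are propositional atoms, and the {\sl head}~$A$ is an
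atom or~$\bot$. In the latter case the rule is a {\sl constraint}. The atoms
$A_1,\dots,A_i$ are the {\sl positive} atoms of the body. The choice rule
$\{A\}$ stands for $A\ar\no\no A$. A {\sl program} is a finite set of rules.
By $|\Pi|$ we denote the number of occurrences of symbols in a program~$\Pi$.

An {\sl interpretation} is a set~$I$ of atoms of~$\Pi$. The {\sl reduct}
of~$\Pi$ relative to~$I$ contains the rule $A\ar A_1,\dots,A_i$ for every
rule~(\ref{rule}), other than a constraint, such that $I$ contains none of
$A_{i+1},\dots,A_j$ and all of $A_{j+1},\dots,A_l$. We say that $I$ is a
{\sl stable model} if it satisfies the constraints of~$\Pi$ and is the least
set closed under the reduct \citep{gel88,lif99}.

The {\sl dependency graph} of~$\Pi$ has an edge from the head of each rule,
other than a constraint, to each positive atom of its body. An atom is
{\sl recursive} if it lies on a cycle of this graph. The {\sl core} of a rule
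is the set of positive atoms of its body that belong to the same strongly
connected component as its head. The {\sl width} of~$\Pi$ is the largest
cardinality of a core. Thus tight programs are the programs of width~0, and
the program in the introduction has width~1.

From now on, $V$ is the set of recursive atoms and $n$ is its cardinality. We
identify $V$ with $\{0,\dots,n-1\}$ and assume that $n\ge4$. Logarithms are
binary, and
\[
w=\lceil\log n\rceil.
\]

\section{Translations}\label{sec:translations}

Consider a propositional formula~$F$ formed from the atoms of~$\Pi$ and from
additional, {\sl auxiliary} atoms. It is a {\sl translation} of~$\Pi$ if the
stable models of~$\Pi$ are exactly the sets obtained from models of~$F$ by
dropping the auxiliary atoms. As in the work of \citet{lif06}, formulas are
trees: a subformula counts towards the size each time it occurs. They are not
required to be in clausal form.

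\begin{theorem}\label{thm:main}
For every positive integer~$b$ there is a polynomial-time algorithm that
turns any program of width at most~$b$ into a translation with
$O(n\log\log n)$ auxiliary atoms.
\end{theorem}

The bound does not depend on the number of rules or on the number of atoms
that are not recursive. The next theorem has no restriction on the width.

\begin{theorem}\label{thm:wide}
For every $\varepsilon>0$ there is a polynomial-time algorithm that turns any
program~$\Pi$ into a translation with at most
$\varepsilon n\log|\Pi|+O(n\log\log n)$ auxiliary atoms.
\end{theorem}

The hidden constants and the degrees of the polynomials depend on~$b$ and
on~$\varepsilon$, respectively.

\section{Ranked Completion}\label{sec:ranked}

\subsection{Stages}

A {\sl system} is a set~$H$ of pairs $(u,B)$, where $u\in V$ and
$B\subseteq V$. If $(u,B)\in H$ then we call $B$ a {\sl body} of~$u$. The
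{\sl width} of~$H$ is the largest cardinality of a body. Define
\[
D_0=\emptyset,\qquad
D_{i+1}=\{u : \hbox{some body of $u$ is contained in $D_i$}\}.
\]
The system is {\sl founded} if every element of~$V$ belongs to some~$D_i$. In
that case the {\sl stage} of~$u$ is the least~$i$ with $u\in D_i$. Stages lie
between~1 and~$n$.

For a function~$s$ on~$V$ and a subset~$B$ of~$V$, we write $s(B)$ for the
largest value of~$s$ on~$B$, with $s(\emptyset)=0$.

\begin{observation}\label{obs}
A function~$s$ from~$V$ to positive integers satisfies
\begin{equation}\label{stage}
s(u)=1+\min\{s(B) : (u,B)\in H\}\qquad(u\in V)
\end{equation}
iff $H$ is founded and $s$ is its stage function.
\end{observation}

Indeed, the stage function satisfies~(\ref{stage}) by its definition, and
(\ref{stage}) implies $D_i=\{u:s(u)\le i\}$ by induction on~$i$.

A body~$B$ of~$u$ is {\sl optimal} if $s(B)=s(u)-1$.

With a program~$\Pi$ and an interpretation~$I$ we associate the system~$H_I$
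that consists of
\begin{itemize}
\item the pairs $(u,B)$ such that $u\in V$, and $B$ is the core of a rule with
the head~$u$ whose body is satisfied by~$I$, and
\item the pairs $(u,\emptyset)$ for all $u\in V\setminus I$.
\end{itemize}
Each condition $(u,B)\in H_I$ is expressed by a formula of size $O(|\Pi|)$ in
the atoms of~$\Pi$.

\subsection{Decoders}

A {\sl decoder} is a family of Boolean circuits with gates of fan-in at
most~2, one for each~$n$, that have depth $O(\log n)$ and can be constructed
in time polynomial in~$n$. Its inputs are divided into {\sl data} and
{\sl advice}. We say that it {\sl recovers} an object from given data if it
outputs that object for at least one value of the advice. Nothing is required
of the output for other values.

Numbers are represented in binary, functions by their tables, and systems of
bounded width by their characteristic vectors. We use without comment the
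standard facts that the following can be done in depth $O(\log n)$
\citep{weg87}: computing the conjunction, disjunction, parity or sum of
polynomially many bits; adding and comparing numbers with $O(\log n)$ bits;
finding the minimum or maximum of polynomially many such numbers; and looking
up an entry of a table of polynomial size. A fixed number of decoders can be
composed into one, whose advice is the concatenation of theirs. Every output
of a decoder can be unfolded into a formula of polynomial size.

\begin{theorem}\label{thm:stage}
For every positive integer~$b$ there is a decoder with $O(n\log\log n)$ bits
of advice that recovers the stage function of any founded system of width at
most~$b$ from that system.
\end{theorem}

\subsection{The Formula}

Take a circuit that has a system as its data and outputs a number $\ell(u)$
for each $u\in V$. Unfold it into formulas. For its data inputs, substitute
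the formulas expressing $(u,B)\in H_I$, and treat its advice inputs as
auxiliary atoms. The {\sl ranked completion} of~$\Pi$ relative to this circuit
is the conjunction of
\begin{itemize}
\item[(a)] the rules of~$\Pi$, read as implications;
\item[(b)] for each atom~$A$ that is not recursive, the formula saying that if
$A$ holds then the body of some rule with the head~$A$ holds;
\item[(c)] for each $u\in V$, the formula
\[
\bigvee_B\Bigl((u,B)\in H_I\ \land\ \bigwedge_{v\in B}\ell(v)<\ell(u)\Bigr),
\]
where $B$ ranges over the empty set and the cores of the rules with the
head~$u$.
\end{itemize}

Condition~(c) is the familiar condition on level rankings, except that the
levels are now computed. It guarantees stability whatever the circuit does.
For this reason we never have to check that the advice is correct; we only
have to show that correct advice exists. The translation in
Theorem~\ref{thm:main} is the ranked completion relative to the decoder of
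Theorem~\ref{thm:stage}.

\section{Parents and Ancestors}\label{sec:parents}

Let $s$ be the stage function of a founded system. A {\sl parent function} is
a function $g:V\to V$ such that $s(g(u))=s(u)-1$ whenever $s(u)>1$.

\begin{theorem}\label{thm:parent}
For every positive integer~$b$ there is a decoder with $O(n\log\log n)$ bits
of advice that recovers, from any founded system of width at most~$b$, some
parent function of that system.
\end{theorem}

The idea is easiest to see for width~1. Reveal the stages of a random sample
containing about one atom in~$w$. For each~$u$, let $\theta(u)$ be the least
revealed stage of an atom~$v$ such that $\{v\}$ is a body of~$u$. On average,
only about~$w$ bodies of~$u$ have a stage below $\theta(u)$. We cannot see
which ones they are, because their stages are hidden. But we can look from the
side of~$v$, and sort the atoms~$u$ that have the body $\{v\}$ by decreasing
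$\theta(u)$. Those with $s(v)<\theta(u)$ come first, and this order is known.
So all the relevant pairs are found in short initial segments of known lists.
With wider bodies, the hidden stages have to be removed from consideration one
at a time.

The second ingredient has nothing to do with programs.

\begin{theorem}\label{thm:jump}
There is a decoder with $O(n)$ bits of advice that recovers, from any function
$f:V\to V$, its $k$-th iterate $f^k$, where $k=\lceil w^{1/5}\rceil$.
\end{theorem}

Five applications of this decoder take us $k^5\ge w$ steps along a parent
function. That is far enough to reach an atom whose stage we can afford to
store.

\section{Example}\label{sec:example}

The program
\begin{align*}
&\{\mathit{source}(X)\},\\
&\{\mathit{step}(X,Y,Z)\},\\
&\mathit{reach}(X)\ar\mathit{source}(X),\\
&\mathit{reach}(Z)\ar\mathit{reach}(X),\ \mathit{reach}(Y),\
\mathit{step}(X,Y,Z)
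\end{align*}
describes accessibility in path systems, a P-complete problem \citep{coo74}.
Ground it over $d$ constants. The recursive atoms are the $d$ atoms formed
with $\mathit{reach}$, and the width is~2, although there are more than $d^3$
rules.

Ordered completion describes a derivation by about $d^2$ auxiliary atoms.
Binary levels take about $d\log d$, and naming a supporting rule for every
atom takes about $2d\log d$. Theorem~\ref{thm:main} gives a translation with
$O(d\log\log d)$ auxiliary atoms. If the atoms formed with $\mathit{reach}$
are treated as auxiliary too, we obtain a formula of polynomial size that
verifies accessibility of a given node with $O(d\log\log d)$ guessed bits.

More generally, take any fixed nondisjunctive program with variables and
without function symbols, whose recursive predicates have arity at most~$a$.
Its ground instances have bounded width. Consequently, over $d$ constants,
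they have translations of polynomial size with $O(d^a\log\log d)$ auxiliary
atoms.

\section{How Many Atoms Are Needed}\label{sec:lower}

The argument of \citet{lif06} has a quantitative form, which we record for
comparison with Theorem~\ref{thm:main}. The size of a circuit here is the
number of its inputs and gates.

\begin{theorem}\label{thm:lower}
Let $q$ be a nondecreasing function. Suppose that programs of width at most~2
have translations of polynomial size with at most $q(n)$ auxiliary atoms. Then
every Boolean circuit of size~$\sigma$ is equivalent to a formula of depth
$O(q(2\sigma)+\log\sigma)$.
\end{theorem}

Thus replacing $O(n\log\log n)$ in Theorem~\ref{thm:main} by $o(n/\log n)$
would improve on the depth bound $O(\sigma/\log\sigma)$ of \citet{pat76}. This
is an obstacle to improvement, not an unconditional lower bound.

\section{Conclusion}\label{sec:conclusion}

A polynomial translation of a logic program does not have to spend
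$\log n$ auxiliary atoms on each recursive atom. For programs of bounded
width, the cost per atom can be made exponentially smaller. Several questions
remain.

First, we do not know whether $O(n)$ auxiliary atoms are enough for programs
of bounded width. For programs of unrestricted width and polynomial size, we
do not know whether a single polynomial-time translation achieves
$o(n\log n)$, because the degree of the polynomial in
Theorem~\ref{thm:wide} grows as $\varepsilon$ decreases.

Second, our formulas are not suitable as input to a SAT solver. They are
large, and converting them to clauses would introduce further atoms. Also, a
stable model can have many extensions to the auxiliary atoms, so that the
translation does not preserve the number of models. It would be interesting to
know whether this last property can be obtained with the same number of atoms.

\appendix
\section{Proofs}

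\subsection{Correctness of Ranked Completion}

\begin{lemma}\label{lem:stable}
An interpretation~$I$ is a stable model of~$\Pi$ iff it satisfies
conditions~(a) and~(b) of Section~\ref{sec:ranked}, and $H_I$ is founded.
\end{lemma}

\begin{proof}
A stable model~$I$ satisfies~(a). In the bottom-up evaluation of the reduct,
each atom of~$I$ is derived by a rule whose body is satisfied by~$I$ and whose
positive atoms were derived earlier. This gives~(b). It also shows, by
induction on the step of the evaluation, that each atom of $V\cap I$ belongs
to some~$D_i$. The atoms of $V\setminus I$ belong to~$D_1$. So $H_I$ is
founded.

Conversely, by~(a), $I$ satisfies the constraints and is closed under the
reduct. It remains to show that every $A\in I$ belongs to the least closed
set. Number the strongly connected components so that no edge leads to a later
component. We use induction on the component of~$A$ and, within a component,
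on the stage. By~(b) or by~(\ref{stage}), $A$ is the head of a rule whose body
is satisfied by~$I$ and whose core consists of atoms of smaller stage. The
other positive atoms of that body lie in earlier components. All these atoms
belong to~$I$, so that the induction hypothesis applies to them, and the rule
contributes to the reduct.
\end{proof}

\begin{lemma}\label{lem:ranked}
If a circuit recovers the stage function of~$H_I$ whenever $H_I$ is founded,
then the ranked completion of~$\Pi$ relative to it is a translation of~$\Pi$.
\end{lemma}

\begin{proof}
If (c) holds for some advice then every $u\in V$ belongs to some~$D_i$, by
induction on $\ell(u)$. If $H_I$ is founded then (c) holds for the advice that
makes $\ell$ the stage function. Now apply Lemma~\ref{lem:stable}.
\end{proof}

\subsection{Fragments}\label{ssec:fragments}

In Sections~\ref{ssec:fragments}--\ref{ssec:parent} we fix a founded
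system~$H$ of width at most~$b$, with the stage function~$s$.

A {\sl sample} is a random subset~$W$ of~$V$ that includes each atom
independently with probability $1/w$. By Markov's inequality, for any
nonnegative random variable~$Y$ depending on~$W$ there is an outcome with
\begin{equation}\label{markov}
|W|\le 4n/w\qquad\hbox{and}\qquad Y\le4\,\mathbf{E}[Y].
\end{equation}
To {\sl reveal} a set of $O(n/w)$ atoms means to include in the advice a list
of these atoms together with their stages. This takes $O(n)$ bits.

Let $W\subseteq V$. For $u\in V$ and $S\subseteq V\setminus W$ with
$|S|\le b$, define
\begin{align*}
\tau(u,S)&=\min\{s(B\setminus S) : (u,B)\in H,\ B\subseteq W\cup S\},\\
\theta(u,S)&=\min\{\tau(u,S') : S'\subsetneq S\},
\end{align*}
where the minimum of the empty set is $n+1$. These numbers depend only on~$H$
and on the stages of the atoms in~$W$. The pair $(u,S)$ is a {\sl fragment} if
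\[
\max(\tau(u,S),\,s(S))<\theta(u,S).
\]

\begin{lemma}\label{lem:exists}
For every $W$ and every $u$ there is a fragment $(u,S)$ such that all bodies
attaining the minimum in the definition of $\tau(u,S)$ are optimal.
\end{lemma}

\begin{proof}
Choose an optimal body~$B_0$ of~$u$ for which $S=B_0\setminus W$ has the least
cardinality. Both $\tau(u,S)$ and $s(S)$ are at most $s(u)-1$. Hence any
body~$B$ attaining $\tau(u,S)$ has $s(B)\le s(u)-1$, and is optimal
by~(\ref{stage}).

Suppose that $\tau(u,S')\le s(u)-1$ for some $S'\subsetneq S$. A body~$B$
attaining $\tau(u,S')$ is then optimal for the same reason, and
$B\setminus W\subseteq S'$. This contradicts the choice of~$B_0$. Consequently
$\theta(u,S)>s(u)-1$, and $(u,S)$ is a fragment.
\end{proof}

\begin{lemma}\label{lem:few}
If $W$ is a sample then the expected number of fragments is at most
$(2w)^b n$.
\end{lemma}

\begin{proof}
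Fix~$u$. For each set $Z\subseteq V$ that contains a body of~$u$, choose such
a body $B(Z)$ with the least value of $s(B(Z))$. This choice does not depend
on~$W$.

Let $(u,S)$ be a fragment for~$W$, and let $Z=W\cup S$. Since
$\tau(u,S)\le n$, the set $Z$ contains a body of~$u$, and
\[
s(B(Z))\le\max(\tau(u,S),\,s(S))<\theta(u,S).
\]
The set $S'=B(Z)\setminus W$ is contained in~$S$, and
$\tau(u,S')\le s(B(Z))<\theta(u,S)$. By the definition of~$\theta$, it follows
that $S'=S$. Thus $S\subseteq B(Z)$.

So each~$Z$ arises from at most $2^b$ pairs $(W,S)$. For each of them, the
probability of the outcome~$W$ is $(w-1)^{|S|}\le w^b$ times the probability
of the outcome~$Z$. Summing over~$Z$ shows that the expected number of
fragments $(u,S)$ is at most $2^bw^b$.
\end{proof}

\subsection{Eliminating Hidden Stages}\label{ssec:tests}

A {\sl family of tests} is a subset of a fixed ordered set of size polynomial
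in~$n$, in which each element~$t$ has a {\sl threshold}
$\theta(t)\in\{0,\dots,n+1\}$ and a set $A(t)\subseteq V$. The test~$t$
{\sl succeeds} if $s(v)<\theta(t)$ for all $v\in A(t)$. A decoder that is
given the family knows the thresholds and the sets, but it does not know which
tests succeed.

\begin{lemma}\label{lem:elim}
Let $r$ and $M$ be positive integers, with $r\le b$ and $M$ at most polynomial
in~$w$. There is a decoder with $O(n)$ bits of advice that recovers, from any
family with $|A(t)|\le r$ for all~$t$ and with at most $Mn$ successful tests,
a family such that
\begin{itemize}
\item[(i)] all its sets have at most $r-1$ elements,
\item[(ii)] it contains every successful test of the given family, and these
tests are still successful,
\item[(iii)] it has at most $5w^rMn$ successful tests.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=Mw$. If $A(t)$ is nonempty then its least element is the {\sl pivot}
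of~$t$. An atom is {\sl heavy} if it is the pivot of more than $K$ successful
tests, and {\sl light} otherwise. There are at most $n/w$ heavy atoms. We
reveal them, and we reveal separately a set~$W$, to be chosen below.

Order the tests by decreasing threshold, breaking ties by the fixed order.
Call $t'$ a {\sl rival} of~$t$ if
\begin{itemize}
\item $t'$ precedes~$t$ and has the same pivot, and
\item every atom of $A(t')\setminus A(t)$ belongs to~$W$ and has a stage less
than $\theta(t')$.
\end{itemize}
The decoder keeps a test~$t$ in three cases: if $A(t)$ is empty; if its
pivot~$v$ is heavy and $s(v)<\theta(t)$; and if its pivot is light and it has
fewer than $K$ rivals. From the set of each test that it keeps, it deletes the
pivot, if there is one. Thresholds are unchanged. All this uses only revealed
stages and can be done in depth $O(\log n)$. Property~(i) is clear.

To prove~(ii), it is enough to consider a successful test~$t$ with a light
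pivot. Every rival~$t'$ of~$t$ is successful: the atoms of $A(t')\cap A(t)$
have stages less than $\theta(t)\le\theta(t')$, and the remaining atoms of
$A(t')$ are covered by the definition of a rival. At most $K$ successful tests
have this pivot, and $t$ is one of them. So $t$ has fewer than $K$ rivals, and
it is kept. Deleting the pivot preserves success.

We turn to~(iii). A successful test of the new family that had a heavy pivot,
or no pivot, was already successful. There are at most $Mn$ of these. Now fix
a light atom~$v$, and let $W$ be a sample. Call a test~$t$ with the pivot~$v$
{\sl open} if all atoms of $A(t)\setminus\{v\}$ have stages less than
$\theta(t)$. This property does not depend on~$W$. The successful tests of the
new family that had the pivot~$v$ are the open tests that are kept.

For an open test~$t$, let $E_t$ be the event that $t$ is kept, and let $F_t$
be the event $A(t)\setminus\{v\}\subseteq W$. The event~$E_t$ depends only on
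$W\setminus A(t)$. Hence the two events are independent, and
\[
\Pr[E_t]\le w^{r-1}\Pr[E_t\cap F_t].
\]
For any outcome~$W$, at most $K$ open tests satisfy both events. Indeed, if
$t$ is the last such test then all the others are rivals of~$t$, and $t$ has
fewer than $K$ rivals. Therefore $\sum_t\Pr[E_t]\le Kw^{r-1}=Mw^r$.

Sum over the light atoms, and choose $W$ as in~(\ref{markov}). The new family
then has at most $Mn+4Mw^rn\le5w^rMn$ successful tests.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:parent}}\label{ssec:parent}

By Lemma~\ref{lem:few} and~(\ref{markov}), there is a set~$W$ of at most
$4n/w$ atoms for which there are at most $4(2w)^bn$ fragments. Reveal it. The
decoder computes $\tau$ and $\theta$, and forms the family of all tests
$t=(u,S)$ such that
\[
S\subseteq V\setminus W,\qquad |S|\le b,\qquad \tau(u,S)<\theta(u,S),
\]
with the threshold $\theta(u,S)$ and with $A(t)=S$. Its successful tests are
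exactly the fragments.

Apply Lemma~\ref{lem:elim} for $r=b,b-1,\dots,1$. In the resulting family all
sets $A(t)$ are empty, so that all tests are successful. It contains every
fragment, and it has at most $Mn$ members, where
\[
M=4(2w)^b\prod_{r=1}^b5w^r=w^{O(1)}.
\]
The advice used so far has $O(n)$ bits.

At most $n/w$ atoms~$u$ occur as the first component of more than $Mw$ members
of this family. For these atoms, the advice lists the values $g(u)$
explicitly, using $O(n)$ bits. If $(u,\emptyset)\in H$, that is, if $s(u)=1$,
then the decoder sets $g(u)=u$.

For every other~$u$, take the fragment $(u,S)$ from Lemma~\ref{lem:exists}.
The advice gives its position among the members of the family with the first
component~$u$. This takes $\lceil\log(Mw)\rceil$ bits. The decoder finds the
first body~$B$ attaining $\tau(u,S)$. This body is optimal, so it contains an
atom of stage $s(u)-1$. Another $\lceil\log b\rceil$ bits select that atom as
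$g(u)$. The total length of the advice is $O(n\log w)=O(n\log\log n)$.
\qed

\subsection{Exchanging Two Digits}

Vectors and matrices in this section and the next are over the two-element
field~$\F$.

\begin{lemma}\label{lem:swap}
Let $\lambda$ and $r$ be positive integers, and let $T$ be the permutation
matrix of the map $(y,z)\mapsto(z,y)$ on pairs of $\lambda$-bit strings. Then
$T=L+E$, where
\begin{itemize}
\item[(i)] an entry of~$L$ is nonzero only if its row and column indices
differ in fewer than $r$ bits of~$z$,
\item[(ii)] the rank of~$E$ is at most $2\cdot4^\lambda e^{-r^2/2\lambda}$.
\end{itemize}
The matrices $L$ and $E$ can be computed in time $2^{O(\lambda)}$.
\end{lemma}

\begin{proof}
For one pair of bits, the exchange acts on the space with the basis $e_{00}$,
$e_{01}$, $e_{10}$, $e_{11}$. Write it as $1+N$, where $1$ is the identity
matrix, and let $d=e_{01}+e_{10}$. Then
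\[
Ne_{01}=d,\qquad Nd=Ne_{00}=Ne_{11}=0.
\]
For $S\subseteq\{1,\dots,\lambda\}$, let $N_S$ be the tensor product that has
$N$ in the positions from~$S$ and the identity in the others. We have
$T=(1+N)^{\otimes\lambda}=\sum_SN_S$. Define
\[
L=\sum_{|S|<r}N_S,\qquad E=\sum_{|S|\ge r}N_S.
\]
The matrix~$N_S$ does not change bits outside the positions from~$S$. This
proves~(i).

For~(ii), use the basis $e_{00},e_{11},e_{01},d$ in each tensor factor, and
give these vectors the weights $0,0,-1,1$. The weight of a tensor product of
basis vectors is the sum of their weights. The matrix~$N_S$ maps such a
product either to zero or to a product whose weight is greater by $2|S|$.
Consequently $E$ maps the products of weight greater than~$-r$ into the span
of the products of weight greater than~$r$. Its rank is therefore at most the
number of products whose weight is at most~$-r$ or greater than~$r$.

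The weight of a random product is a sum of $\lambda$ independent variables
with mean~0 and with values in $[-1,1]$. By the inequality of \citet{hoe63},
each of the two tails has probability at most $e^{-r^2/2\lambda}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jump}}

We may assume that $n$ is large, since for bounded~$n$ the advice can contain
the whole output. Let
\[
k=\lceil w^{1/5}\rceil,\qquad\lambda=\lceil w/k\rceil,\qquad
r=\lceil3\sqrt w\,\rceil.
\]
Then $w\le k\lambda<w+k$. Write each $v\in V$ as a string $v_1,\dots,v_k$ of
{\sl digits}, with $\lambda$ bits in each. A {\sl position} consists of a
$k$-bit {\sl slot} followed by $k$ digits. The set~$\Omega$ of all positions
has at most $2n\cdot4^k$ elements. We identify each atom with the position
that has its digits and the zero slot.

\medskip\noindent{\sl Routes.}
Let $h$ be a uniformly random affine map from $\F^{k\lambda}$ to~$\Omega$,
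viewed as $\F^{k+k\lambda}$. Its values at two distinct arguments are
independent and uniform, and it is described by $O(w^2)$ bits. Denote the slot
of $h(v)$ by $h_0(v)$, and its digits by $h_1(v),\dots,h_k(v)$. For atoms $v$,
$z$ and for $0\le i\le k$, let
\[
\pi_i(v,z)=(h_0(v),\,h_1(v),\dots,h_i(v),\,z_{i+1},\dots,z_k).
\]
The {\sl route} of an atom~$u$ with $f(u)=v$ is the sequence of positions
\[
v,\ \ \pi_0(v,v),\dots,\pi_k(v,v),\ \ \pi_{k-1}(v,u),\dots,\pi_0(v,u),\ \ u.
\]
Denote its members by $P_0(u),\dots,P_{2k+2}(u)$. Note that
$\pi_k(v,v)=\pi_k(v,u)$. The first and the last step change only the slot.
Each of the other steps changes only one digit, and which digit it is depends
only on the number of the step.

An atom~$u$ is {\sl blocked} if $P_j(u)=P_j(u')$ for some~$j$ and some~$u'$
with $f(u')\ne f(u)$. This cannot happen for $j=0$ or $j=2k+2$. An equality
$\pi_i(v,v)=\pi_i(v',v')$ with $v'\ne v$ is possible for at most
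$2^{\lambda i}$ atoms~$v'$, and has probability $2^{-k-\lambda i}$ for each of
them. Likewise, an equality $\pi_i(v,u)=\pi_i(f(u'),u')$ with $f(u')\ne v$ is
possible for at most $2^{\lambda i}$ atoms~$u'$, with the same probability for
each. Hence $u$ is blocked with probability at most $(2k+1)2^{-k}$. Fix a
map~$h$ for which at most $(2k+1)2^{-k}n$ atoms are blocked, and include it in
the advice.

For $1\le j\le2k+2$, let $R_j$ be the $\Omega\times\Omega$ matrix whose entry
$(P,P')$ is~1 iff $P=P_j(u)$ and $P'=P_{j-1}(u)$ for some unblocked~$u$. These
matrices can be computed from $f$ and~$h$ in depth $O(\log n)$. If $u$ and
$u'$ are unblocked and $P_j(u)=P_j(u')$ then $f(u)=f(u')$. The definition of a
route shows that $f(u)$ and $P_j(u)$ together determine $P_{j-1}(u)$. So each
row of~$R_j$ contains at most one~1.

For a vector $x\in\F^\Omega$, let $\Phi x$ be the vector that equals $x(f(u))$
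at each atom~$u$ and is zero at the other positions. By induction along the
routes,
\begin{equation}\label{route}
\Phi x=R_{2k+2}\cdots R_1\,x+e,
\end{equation}
where $e$ is a vector supported on the blocked atoms.

\medskip\noindent{\sl Local layers.}
Call an $\Omega\times\Omega$ matrix {\sl $c$-local} if the row and column
indices of each of its nonzero entries differ in at most $c$ bits of the
digits $2,\dots,k$. The slot and the first digit may differ arbitrarily. The
product of a $c$-local matrix and a $c'$-local matrix is $(c+c')$-local.

If step~$j$ changes the slot or the first digit then $R_j$ is 0-local. If it
changes a digit $i\ge2$ then
\begin{equation}\label{conj}
R_j=T_i\,(T_iR_jT_i)\,T_i,
\end{equation}
where $T_i$ is the permutation matrix that exchanges the digits 1 and~$i$. The
middle factor is 0-local. Lemma~\ref{lem:swap}, tensored with the identity on
the remaining coordinates, writes $T_i$ as the sum of an $r$-local matrix and
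a matrix~$E_i$. For large~$w$ we have $k\lambda\le9w/8$, so that
$r^2/2\lambda\ge4k$ and
\[
\mathop{\rm rank}E_i\le2e^{-4k}|\Omega|\le4n\cdot4^{-k}.
\]
A basis of the column space of~$E_i$ can be computed in polynomial time and
built into the decoder.

Apply~(\ref{route}) $k$ times to a vector~$x_0$, expand the factors according
to~(\ref{conj}), and split each~$T_i$ into its two summands. We obtain a
sequence of $J=O(k^2)$ equations
\[
x_t=L_tx_{t-1}+e_t\qquad(1\le t\le J)
\]
with $x_J=\Phi^kx_0$. Each~$L_t$ is $r$-local and can be computed from $f$
and~$h$ in depth $O(\log n)$. Each~$e_t$ either belongs to the column space of
a matrix~$E_i$ or is supported on the blocked atoms, and which case applies
depends only on~$t$. In the first case, the advice gives the coordinates
of~$e_t$ in the chosen basis. In the second case, it lists the nonzero entries
of~$e_t$. Either way, $e_t$ is computed in depth $O(\log n)$ from
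$O(nkw2^{-k})$ bits.

\medskip\noindent{\sl Evaluation.}
With $e_0=x_0$, we have
\begin{equation}\label{unroll}
x_J=\sum_{t=0}^JL_J\cdots L_{t+1}\,e_t.
\end{equation}
Compute each of these matrix products by a balanced binary tree of
multiplications. All intermediate products are $Jr$-local. In each row, a
$Jr$-local matrix can be nonzero only in a set of at most
\[
Q=2^{k+\lambda}(k\lambda+1)^{Jr}
\]
columns, and this set does not depend on the data or the advice. An entry of a
product of two such matrices is thus the parity of at most $Q$ conjunctions of
fixed pairs of entries, and can be computed in depth $O(\log Q)$. Since
$Jr=O(w^{9/10})$, the whole tree has depth
\[
O(\log J\cdot\log Q)=O(w^{9/10}\log^2w)=O(\log n).
\]
Its size is polynomial, because $|\Omega|$ is. The remaining operations
in~(\ref{unroll}) are parities of polynomially many terms.

Finally, carry out this computation in parallel for $w$ vectors~$x_0$, one for
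each bit in the binary representation of an atom. The value of~$x_J$ at~$u$ is
then the corresponding bit of $f^k(u)$. The length of the advice is
$O(w^2+wJ\cdot nkw2^{-k})$. This is $O(n)$, because $2^k$ grows faster than
any power of~$w$.
\qed

\subsection{Proofs of Theorems~\ref{thm:stage} and~\ref{thm:main}}

Let $H$ be a founded system of width at most~$b$, with the stage function~$s$.
Recover a parent function~$g$ by Theorem~\ref{thm:parent}. Choose a residue
modulo~$w$ that is the residue of $s(u)$ for at most $n/w$ atoms~$u$, and
reveal these atoms. An {\sl anchor} is an atom that is revealed in this way or
has stage~1. The decoder can recognize the anchors, and it knows their stages.

Let $f(u)=u$ if $u$ is an anchor, and $f(u)=g(u)$ otherwise. Until an anchor
is reached, each application of~$f$ decreases the stage by~1. So from any~$u$
we reach an anchor after some number $\delta(u)<w$ of steps. Since $k^5\ge w$,
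that anchor is $f^{k^5}(u)$, and five applications of Theorem~\ref{thm:jump}
recover it for all~$u$. Include the numbers $\delta(u)$ in the advice, which
takes $O(n\log w)$ bits, and output
\[
s(u)=s\bigl(f^{k^5}(u)\bigr)+\delta(u).
\]
This proves Theorem~\ref{thm:stage}.

If $\Pi$ has width at most~$b$ then so has every system~$H_I$. By
Lemma~\ref{lem:ranked}, the ranked completion of~$\Pi$ relative to the decoder
just constructed is a translation. Unfolding the decoder gives formulas of
size polynomial in~$n$, and substituting for the data inputs multiplies the
size by $O(|\Pi|)$. All steps take polynomial time. This proves
Theorem~\ref{thm:main}.
\qed

\subsection{Proof of Theorem~\ref{thm:wide}}

All systems~$H_I$ are subsets of one list of $m$ pairs, where
$n\le m\le2|\Pi|$. We use the characteristic vector of~$H_I$ in this list as
data. Let $c\ge2$ be an integer. We will recover from any founded system
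$H=H_I$ a system~$H'$ of width at most $4c^2+1$, on $2n$ atoms, in which the
original atoms have the same stages. The circuit will be constructible in time
polynomial in~$m$, will have depth $O(\log m)$, and will use at most
$C(n/c)\log m$ bits of advice, where $C$ is an absolute constant.

Let $s$ be the stage function of~$H$. Choose an optimal body~$B_u$ for
each~$u$, and let $W$ include each atom independently with probability~$1/c$.
Define
\[
\beta(v)=\min\{s(u)-1 : u\in W,\ v\in B_u\},\qquad
S_u=\{v\in B_u : \beta(v)\ge s(u)\},
\]
where this time the minimum of the empty set is~$\infty$. Clearly
$s(v)\le\beta(v)$.

Fix~$v$, and list the atoms~$u$ with $v\in B_u$ as $u_1,u_2,\dots$ in the
order of nondecreasing stage. If $v\in S_{u_i}$ then none of $u_1,\dots,u_i$
belongs to~$W$. So the expected number of sets~$S_u$ containing~$v$ is at most
$\sum_{i\ge1}(1-1/c)^i\le c$. By Markov's inequality we can choose~$W$ so that
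\[
|W|\le4n/c\qquad\hbox{and}\qquad\sum_u|S_u|\le4cn.
\]
Call $u$ {\sl exceptional} if $|S_u|>4c^2$. There are at most $n/c$
exceptional atoms. The advice lists them with their stages. It also lists the
atoms $u\in W$ with their stages and with the numbers of the pairs $(u,B_u)$.
Its length is as claimed, and the circuit can compute~$\beta$ from it.

The system~$H'$ has new atoms $z_1,\dots,z_n$. With the convention that
$\{z_0\}$ stands for the empty set, it consists of the pairs
\begin{itemize}
\item $(z_i,\{z_{i-1}\})$ for $1\le i\le n$;
\item $(u,\{z_{s(u)-1}\})$ for every exceptional~$u$;
\item $(u,S\cup\{z_\alpha\})$ whenever $(u,B)\in H$, $S\subseteq B$,
$|S|\le4c^2$, and $\alpha=\beta(B\setminus S)$ is finite.
\end{itemize}
For fixed~$c$ there are polynomially many choices of $(u,B)$ and~$S$, so that
$H'$ can be computed within the stated bounds.

Extend $s$ by $s(z_i)=i$. A body of the third kind satisfies
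\[
s(S\cup\{z_\alpha\})\ge s(B)\ge s(u)-1,
\]
because $\beta\ge s$ on~$V$. If $u$ is not exceptional then equality holds for
$B=B_u$ and $S=S_u$. If $u$ is exceptional then it has a body of the second
kind, on which $s$ takes the value $s(u)-1$. Thus $s$ satisfies~(\ref{stage})
for~$H'$. By Observation~\ref{obs}, $H'$ is founded and $s$ is its stage
function.

Compose this circuit with the decoder of Theorem~\ref{thm:stage} for the width
$4c^2+1$, and apply Lemma~\ref{lem:ranked}. We obtain in polynomial time a
translation with at most $C(n/c)\log m+O(n\log\log n)$ auxiliary atoms. It
remains to take $c\ge2C/\varepsilon$.
\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

By moving negations to the inputs, turn the given circuit into a monotone
circuit over literals, with a set~$Z$ of at most $2\sigma$ nodes. Let $o$ be
its output node. Form a program whose atoms are the input variables and the
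elements of~$Z$, with the following rules:
\begin{itemize}
\item $\{x\}$ for each input variable~$x$;
\item $z\ar x$ or $z\ar\no x$ for each node~$z$ labeled by a literal;
\item $z\ar z',z''$ for each conjunction node~$z$ with the arguments $z'$,
$z''$;
\item $z\ar z'$ and $z\ar z''$ for each disjunction node~$z$ with the
arguments $z'$, $z''$;
\item $z\ar o$ for each node $z\ne o$.
\end{itemize}
This program has size $O(\sigma)$, width at most~2, and at most $2\sigma$
recursive atoms.

Let $X$ be a set of input variables. The reduct relative to $X\cup Z$
derives~$o$ iff the circuit accepts~$X$, because the rules of the last group
cannot be used before $o$ is derived. Once $o$ is derived, so is all of~$Z$.
Hence $X\cup Z$ is a stable model iff the circuit accepts~$X$.

In a translation of the program, replace the atoms of~$Z$ by~$\top$. The
result has size polynomial in~$\sigma$, and is therefore equivalent to a
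formula of depth $O(\log\sigma)$ \citep{spi71}. The disjunction of its
instances over all values of the auxiliary atoms is equivalent to the given
circuit, and has depth $O(q(2\sigma)+\log\sigma)$.
\qed

\end{document}
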